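\documentclass[10pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathfrak e}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\vol}{vol}
\title{Detecting a botnet in a high-dimensional network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a random geometric graph with $n$ vertices and edge probability $p$ on the $d$-dimensional torus, and test whether it contains a botnet: $k$ vertices that connect at random. For fixed $d$ this is known to be possible exactly when $npk\to\infty$. We let $d$ grow. For $\log n\ll np\le n^{1-\eps}$ and every $k$, we show that detection breaks down at dimension $n^{o(1)}\max\{np,\,n^2p^3,\,k^2np^3\}$.

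Where the first term dominates by a power of $n$, as it does for a small botnet in a sparse graph, the threshold has exact order $np\log n$. Where the third does, it has exact order $k^2np^3\log^3n$. The case $k=n$ gives the sharp threshold for distinguishing the toroidal graph from an Erd\H{o}s--R\'enyi graph at polynomial average degree.
\end{abstract}

\section{Introduction}
In many networks, edges join vertices with similar hidden features. Fake accounts have no such features and pick their neighbors more or less blindly. Bet, Bogerd, Castro and van der Hofstad \cite{BBCH} turned the search for such a \emph{botnet} into a hypothesis test. The null model is a random geometric graph on the $d$-dimensional torus. Under the alternative, $k$ unknown vertices connect independently with the same edge probability $p$. Their main result is that, for fixed $d$, reliable detection is possible if and only if $npk\to\infty$.

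They also asked what happens when $d$ grows with $n$. They suggested that their isolated star test should work for $d\le\log(np)/\log(1.3233)$ when $1\ll np\ll n^{1/3}$, and gave no impossibility result in terms of $d$.

\paragraph{Our contribution.}
We locate the largest dimension in which any test works. Write $np=n^{\alpha+o(1)}$ and $k=n^{\beta+o(1)}$, with $\alpha<1$ and $np\gg\log n$. There are three phases.
\begin{center}
\begin{tabular}{lll}
phase & threshold for $d$ & precision\\\hline
$\alpha<1/2$, $\alpha+\beta<1$ & $np\log n$ & exact order\\
$\alpha>1/2$, $\beta<1/2$ & $n^2p^3$ & factor $n^{o(1)}$\\
$\beta>1/2$, $\alpha+\beta>1$ & $k^2np^3\log^3n$ & exact order
\end{tabular}
\end{center}
In the first phase a single botnet vertex can be detected in dimensions exponentially larger than those suggested in \cite{BBCH}. The test checks whether part of a neighborhood can be predicted from the rest of the graph. In the other phases we count signed triangles.

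Most of the work goes into showing that no test does better. In the first two phases the graph is far from Erd\H{o}s--R\'enyi at the threshold, so we cannot compare both hypotheses with that model. Instead we reveal the positions of $s$ extra vertices and bound the resulting information in terms of the same quantity for $2s$ vertices. This recursion contracts as soon as $d\ge Cnp\log n$, and it shows that one botnet vertex is invisible. An averaging argument then passes to $k$ vertices in unknown locations.

\paragraph{Related work.}
The one later study of this model that we know of is by Di Persio, Bet and Outaleb \cite{DBO}. They recover the botnet exactly from local clustering coefficients, for fixed $d$.

Testing a geometric graph against an Erd\H{o}s--R\'enyi graph is the case $k=n$. On the sphere this problem, and the signed triangle test, go back to Bubeck, Ding, Eldan and R\'acz \cite{BDER}. After \cite{LMSY,DMSWX1,HMS}, Du, Mao, Sun, Wu and Xu \cite{DMSWX2} proved the conjectured threshold $(np\log(1/p))^3$ for polynomial average degree. On the torus, Baguley, G\"obel, Pappik and Schiller \cite{BGPS} showed that signed triangles succeed for polynomially large $d\ll(np)^3$, and that all tests fail for $d\gg\max\{n\log n,\,n^3p^2\log^6n\}$. We close this gap for $n^\eps\le np\le n^{1-\eps}$. The opposite problem, a geometric subgraph planted in an Erd\H{o}s--R\'enyi graph, is treated in \cite{BLY,SOH}.

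Several ingredients come from earlier work.
\begin{itemize}
\item Conditioning on all positions but one and studying the remaining cell is the method of \cite{LMSY}.
\item Analysis of the posterior of the positions, and truncation of harmonic expansions, are central to \cite{MWX,DMSWX1,DMSWX2}. The last of these uses a recursion for posterior moments, for $d\gg(np\log(1/p))^3$. Ours is a recursion for entropies.
\item Revealing variables to reduce correlations is the pinning idea of \cite{Mon,RT}.
\item Our first test starts from an entropy count like those in \cite{BB,MZ}.
\item The final averaging step uses the variance drop for $U$-statistics \cite{Hoe,ABBN}.
\end{itemize}

\section{Model formulation and results}
We use the model of \cite{BBCH}. Each vertex $w\in V=\{1,\dots,n\}$ has an independent uniform position $X_w$ on the torus $\mathbb T^d=(\mathbb R/\mathbb Z)^d$. Put $h(t)=\operatorname{dist}(t,\mathbb Z)^2$ and $|x|^2=\sum_{c=1}^dh(x_c)$. Choose $r$ so that the ball $\D=\{|x|\le r\}$ has volume $p$.

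Under the null law $\P_0$, vertices $u,w$ are adjacent when $X_u-X_w\in\D$. Under $\P_B$, where $B\subseteq V$ and $|B|=k$, each pair that meets $B$ is instead adjacent independently with probability $p$. We observe only the graph $G$. We write $A_{uw}$ for its edge indicators and $N(v)$ for the neighborhood of $v$.

\paragraph{General assumptions and notation.}
We fix $\eps\in(0,1)$ and assume
\[
1/n\le p\le n^{-\eps},\qquad 1\le k\le n,\qquad d\ge2 .
\]
The parameters $p,k,d$ are known and may depend on $n$. Limits are taken as $n\to\infty$, and $n$ is always large. Positive constants $c,C$ may depend on $\eps$ and change from line to line. We write $x\lesssim y$ for $x\le Cy$, $x\asymp y$ for $x\lesssim y\lesssim x$, and $x\ll y$ for $x/y\to0$. We abbreviate $\ell=\log n$ and $\lambda=np$, so that $\log(1/p)\asymp\ell$.

\subsection{Detecting a botnet}
The risk of a test $\psi$ is
\[
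R(\psi)=\P_0(\psi=1)+\max_{|B|=k}\P_B(\psi=0).
\]
A test is \emph{asymptotically powerful} if its risk tends to $0$. We begin with the limits on all tests. The proof is in Sections~\ref{sec:reveal} and~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
There is $C=C(\eps)$ such that $\inf_\psi R(\psi)\to1$ under either of the following conditions:
\begin{enumerate}
\item[(a)] $d\ge C(np+\log n)\log n+n^\eps(n^2p^3+k^2np^3)$;
\item[(b)] $d\ge n^\eps(np+n^2p^3)$ and $d\gg k^2np^3\log^3n$.
\end{enumerate}
\end{theorem}

\subsubsection{Prediction test}
The constants $a,C_2,C_3$ below are fixed in Section~\ref{sec:pred}. Let $m=\lceil C_2(d+\ell)/(p\ell)\rceil$ and $m'=C_3m$. For a set $T$ of $m$ vertices and $y,z\subseteq T$, let $\pi(y,z)$ be the null probability that two further vertices are adjacent, given $G[T]$ and given that their neighborhoods in $T$ are $y$ and $z$. Put $\pi(y,z)=0$ if these data are impossible under $\P_0$.

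\begin{definition}
Fix $\lfloor n/(m+m')\rfloor$ disjoint blocks $T\cup T'\subseteq V$ with $|T|=m$ and $|T'|=m'$. For $y\subseteq T$ put
\[
F_y=\{w\in T':\pi(y,N(w)\cap T)\ge p^{1-a}\}.
\]
A block \emph{certifies} a vertex $v$ outside it if some $y$ satisfies
\[
|y|\le2mp/a,\qquad |F_y|\le2m'p^{a/2},\qquad |N(v)\cap F_y|\ge am'p/2 .
\]
The \emph{prediction test} rejects when at least $k$ vertices are certified by no block.
\end{definition}

\begin{theorem}\label{thm:pred}
There is $C=C(\eps)$ such that the prediction test is asymptotically powerful if $np\to\infty$, $np\ge C\log(n/k)$ and $d\ll np\log n$.
\end{theorem}

\subsubsection{Signed triangle tests}
Let $\Delta_{uvw}=(A_{uv}-p)(A_{vw}-p)(A_{uw}-p)$, and define $\tau$ by $\E_0\Delta_{123}=p^3\tau$. Let $\Delta$ be the sum of $\Delta_{uvw}$ over all unordered triples, and $\Delta_v$ the sum over those that contain $v$.

\begin{definition}
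The \emph{local triangle test} rejects when $\min_v\Delta_v<\frac12\binom{n-1}2p^3\tau$. The \emph{global triangle test} rejects when $\Delta<\frac12\bigl[\binom n3+\binom{n-k}3\bigr]p^3\tau$.
\end{definition}

\begin{theorem}\label{thm:tri}
Suppose that $d\ge np\ge n^\eps$. The local triangle test is asymptotically powerful if $d\le n^{2-\eps}p^3$. The global triangle test is asymptotically powerful if $d\ll k^2np^3\log^3n$.
\end{theorem}

\subsection{The detection threshold}
The three theorems, applied with $\eps$ small, give the following. For $d<np$ we use Theorem~\ref{thm:pred} in place of Theorem~\ref{thm:tri}.

\begin{corollary}\label{cor}
Let $\log n\ll np=n^{\alpha+o(1)}$ with $\alpha<1$, and $k=n^{\beta+o(1)}$. Put $\chi=\max\{\alpha,\,3\alpha-1,\,3\alpha+2\beta-2\}$. For every fixed $\delta>0$, the optimal risk tends to $0$ if $d\le n^{\chi-\delta}$ and to $1$ if $d\ge n^{\chi+\delta}$. Moreover:
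\begin{enumerate}
\item[(i)] If $\alpha<1/2$ and $\alpha+\beta<1$, it tends to $0$ for $d\ll np\log n$ and to $1$ for $d\ge C(\alpha,\beta)\,np\log n$.
\item[(ii)] If $\beta>1/2$ and $\alpha+\beta>1$, it tends to $0$ for $d\ll k^2np^3\log^3n$ and to $1$ for $d\gg k^2np^3\log^3n$.
\end{enumerate}
\end{corollary}

For $k=n$ the alternative is the Erd\H{o}s--R\'enyi graph, and (ii) gives the threshold $(np\log n)^3$.

\section{Discussion}
\paragraph{The remaining factor.}
Put $d_0=np\log(1/p)$. We conjecture that for $np\gg\log n$ the threshold always has order
\[
d_0+\frac{d_0^3}{n\log(1+n/k^2)} .
\]
Corollary~\ref{cor} proves this in phases (i) and (ii). In the middle phase, and on the boundaries between phases, we prove it only up to a factor $n^{o(1)}$.

\paragraph{Very sparse and very dense graphs.}
For $np\lesssim\log n$ and $k\le n^{1-\eps}$, Theorem~\ref{thm:lower} rules out detection once $d\ge C\log^2n$. We do not determine the threshold in this range. We also do not treat $p=n^{-o(1)}$. For fixed $d$, both ranges are covered by \cite{BBCH}.

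\paragraph{Computation.}
The triangle tests run in polynomial time, whereas we have no efficient implementation of the prediction test. We do not know an efficient test for the whole range $d\ll np\log n$.

\section{Proofs}
\subsection{The connection kernel}
Let $K=1_\D/p$, an even probability density on $\mathbb T^d$. For $I\subseteq[d]$, let $f_I$ be the part of the Fourier series of $f$ whose frequencies have support exactly $I$. Put $f^{=m}=\sum_{|I|=m}f_I$. We write $\KL(\nu)$ for relative entropy with respect to the uniform law. We use the standard fact that Lipschitz functions on $\mathbb T^d$ have dimension-free Gaussian concentration \cite{Led}.

\begin{lemma}\label{lem:kernel}
There are $c_0,C_0$ such that the following hold for $d\ge C_0\ell$.
\begin{enumerate}
\item[(a)] $d/12-r^2\gtrsim\sqrt{d\ell}$, and the density of $|X_1|^2$ at $r^2$ is at most $Cp\sqrt{\ell/d}$.
\item[(b)] If $1\le|I|=m\le c_0d$, then $\|K_I\|_\infty^2\le(C\max(\ell,m)/d)^m$. For every $m$, a frequency $j$ with support of size $m$ has $\widehat K(j)^2\le2^{-m}/p$. Hence $\widehat K(j)^2\lesssim\ell/d$ for all $j\ne0$.
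\item[(c)] If $d\ge\ell^4$, then $\tau\asymp\sqrt{\ell^3/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M(z)=\int_0^1e^{-zh}$. For $\theta\in[0,1]$, under the tilted density $e^{-\theta|x|^2}/M(\theta)^d$ the variables $h(x_c)$ are independent, with mean $1/12-\Theta(\theta)$ and variance $\Theta(1)$. The central limit theorem and Hoeffding's inequality give $\sqrt d\ll d/12-r^2\lesssim\sqrt{d\ell}$. So for large $C_0$ there is a small $\theta\gg d^{-1/2}$ for which $|x|^2$ has tilted mean $r^2$.

Let $\Gamma=e^{\theta r^2}M(\theta)^d=e^{-\Theta(\theta^2d)}$. Then $p=\Gamma\,\E_\theta[e^{\theta(|x|^2-r^2)};\,|x|\le r]$. The Berry--Esseen theorem on the interval $[r^2-1/\theta,r^2]$ yields
\[
c\,\Gamma/(\theta\sqrt d)\le p\le\Gamma .
\]
Thus $\theta\asymp\sqrt{\ell/d}$, which proves the first claim in (a).

For $z=\theta+it$ we have $|M(z)|\le M(\theta)(1+t^2)^{-c}$. For small $t$ this follows from the variance bound, for $t$ in compact sets from continuity of the law of $h$, and for large $t$ from the Fresnel bound $|M(z)|\lesssim|t|^{-1/2}$. By Laplace inversion, the density in (a) is $\frac1{2\pi}\int e^{zr^2}M(z)^d\,dt\lesssim\Gamma/\sqrt d\lesssim\theta p$.

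Applying inversion to the $d-m$ coordinates outside $I$ gives
\begin{equation}\label{eq:inv}
K_I(x)=\frac1{2\pi p}\int e^{zr^2}M(z)^{d-m}\prod_{c\in I}\bigl(e^{-zh(x_c)}-M(z)\bigr)\frac{dt}z .
\end{equation}
Each factor in the product has modulus at most $|z|$. Hence, for $m\le c_0d$,
\[
\|K_I\|_\infty\le C^m\theta\sqrt d\int|z|^{m-1}(1+t^2)^{-cd}\,dt\le C^m\theta\bigl(\theta+\sqrt{m/d}\bigr)^{m-1}.
\]
The second bound in (b) is Parseval's identity: $\|K\|_2^2=1/p$, and changing signs in $j$ produces $2^m$ equal coefficients. Here and below $c_0$ is small enough that the bounds in (b) decay geometrically in $m$.

For (c), we have $\tau=\sum_{j\ne0}\widehat K(j)^3=\sum_{I\ne\emptyset}(K_I*K_I*K_I)(0)$. By (b), the sets with $|I|\ge2$ contribute $O(\ell^3/d)$. Expanding \eqref{eq:inv} gives $K_{\{1\}}=-b(h-1/12)+O(\theta^2)$ with $|b|\lesssim\theta$. Since $\int hK_{\{1\}}\le r^2/d-1/12\le-c\theta$, we get $b\asymp\theta$. Finally $\widehat h(j)=(-1)^j/(2\pi^2j^2)$, so $\sum_{j\ne0}(-\widehat h(j))^3>0$. The singletons therefore contribute $\Theta(d\theta^3)$.
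\end{proof}

Let $\Psi(x)=|x|\log(1+|x|)$. This function is convex and satisfies $\Psi(x)\le x^2$ and $\Psi(x+y)\le2\Psi(x)+2y^2$. Also $\Psi(t-1)\asymp t\log t-t+1$ for $t\ge0$.

\begin{lemma}\label{lem:smooth}
Let $d\ge C_0\ell$, with $C_0$ large. Let $f$ denote a probability density.
\begin{enumerate}
\item[(a)] If $f\le e^u$ with $u\ge1$, then for $q\ge2$ and $1\le m\le c_0d$,
\[
\|f*K^{=m}\|_q^2\le\Bigl(\frac{Cq\max(\ell,m)\max(u,m)}{dm}\Bigr)^m .
\]
\item[(b)] $\int\Psi(f*K-1)\le C\ell\KL(f)/d$.
\end{enumerate}
Given $q\ge2$ and $\eta,\xi>0$, there are $\gamma,C_1>0$ and $m_0\le\ell$ such that, for $d\ge C_1\ell$, the function $K^\circ=\sum_{m\le m_0}K^{=m}$ satisfies:
\begin{enumerate}
\item[(c)] $\|K^\circ\|_q\le n^\eta$ and $\|f*K^\circ-1\|_q^2\le n^\eta\KL(f)/d$.
\item[(d)] If $f\le e^{\gamma d}$, then $\|f*(K-K^\circ)\|_2\le n^{-\xi}$ and $\vol\{f*K<n^{-\eta}\}\le n^{-\xi}$.
\end{enumerate}
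\end{lemma}

\begin{proof}
(a) Martingale differences satisfy $\|\sum D_c\|_q^2\le(q-1)\sum\|D_c\|_q^2$ \cite{Rio}. Grouping sets by their largest element and inducting on $m$ gives, for any $F$,
\begin{equation}\label{eq:hyper}
\|F^{=m}\|_q^2\le q^m\sum_{|I|=m}\|F_I\|_q^2 .
\end{equation}
We now follow the usual proof of the level-$m$ inequality \cite{OD}. Let $W=\sum_{|I|=m}\|f_I\|_1^2$ and $F=\sum_{|I|=m}\|f_I\|_1(\operatorname{sign}f_I)_I$. For $s\ge2$, H\"older's inequality and \eqref{eq:hyper} give $W=\int fF\le e^{u/s}(4s)^{m/2}W^{1/2}$. Taking $s=2\max(u,m)/m$ shows that $W\le(C\max(u,m)/m)^m$. Now use \eqref{eq:hyper}, the bound $\|f_I*K_I\|_\infty\le\|f_I\|_1\|K_I\|_\infty$, and Lemma~\ref{lem:kernel}(b).

(b) The levels above $c_0d$ contribute at most $e^u2^{-c_0d}/p$ to $\|f*K\|_2^2$ when $f\le e^u$. Together with (a), this gives
\begin{equation}\label{eq:L2}
\|f*K\|_2^2\le e^{C\ell u/d}
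\end{equation}
for $1\le u\le cd$. For larger $u$, \eqref{eq:L2} follows from $\|K\|_2^2\le e^\ell$. By Jensen's inequality, $\int\Psi(f*K-1)\lesssim\ell u/d$.

For general $f$ and $i\ge1$, let $w_i$ be the mass of $f$ on $\{e^i<f\le e^{i+1}\}$, and let $f_i$ be the normalized restriction. Then
\[
f-1=g+\sum_iw_i(f_i-1),\qquad \int g=0,\qquad \|g\|_2^2+\sum_iiw_i\lesssim\KL(f).
\]
Moreover $f_i\le e^{u_i}$ with $u_i=i+1+\log(1/w_i)$. Call $i$ \emph{heavy} if $w_i\ge e^{-i}$, and \emph{light} otherwise. Heavy indices have $u_i\le3i$. Light indices have $u_i\le3\log(1/w_i)$, so \eqref{eq:L2} gives $\|f_i*K-1\|_2^2\lesssim(\ell/d)w_i^{-1/2}$. Also $(\sum_{\rm light}w_i^{3/4})^2\lesssim\sum w_i$ by Cauchy--Schwarz. Therefore
\[
\int\Psi(f*K-1)\le2\sum_{\rm heavy}w_i\int\Psi(f_i*K-1)+2\Bigl\|g*K+\sum_{\rm light}w_i(f_i*K-1)\Bigr\|_2^2\lesssim\frac\ell d\KL(f).
\]

(c) Take $m_0=\lceil\zeta\ell\rceil$, with $\zeta$ so small that $\sum_{m=1}^{m_0}(Cq\ell/m)^{m/2}\le n^{\eta/8}$. By \eqref{eq:hyper} and Lemma~\ref{lem:kernel}(b), $\|K^\circ-1\|_q\le n^{\eta/8}$. If $f\le e^u$, then $\|f*K^\circ-1\|_q\le n^{\eta/8}\sqrt{\ell u/d}$. This follows from (a) if $u\le d$, and from the previous bound if $u>d$. By \eqref{eq:hyper} we also have $\|g*K^\circ\|_q\le C\sqrt{q\ell/d}\,\|g\|_2$. The decomposition above finishes the proof, because $(\sum w_i\sqrt{u_i})^2\lesssim\KL(f)$.

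(d) By (a), the levels in $(m_0,\gamma d]$ contribute at most $\sum_{m>m_0}(C\gamma/\zeta)^m$ to the squared norm. Those in $(\gamma d,c_0d]$ contribute at most $2\cdot2^{-\gamma d}$, and the rest at most $e^{\gamma d}2^{-c_0d}/p$. The first claim follows by taking $\gamma$ small and then $C_1$ large.

For the second claim, let $\theta,M,\Gamma$ be as in Lemma~\ref{lem:kernel}. For $\vartheta\in[\theta,3\theta]$ put
\[
F_\vartheta(y)=\log\int f(x)e^{-\vartheta|x-y|^2}dx-d\log M(\vartheta).
\]
Its partial derivatives are $\vartheta$ times the means of $h'(x_c-y_c)$ under the tilted density proportional to $f(x)e^{-\vartheta|x-y|^2}$. That density is at most $e^{2\gamma d}$. By Pinsker's inequality and superadditivity of $\KL$, the function $F_\vartheta$ is $C\sqrt{\gamma\ell}$-Lipschitz. Since $\int e^{F_\vartheta}=1$, concentration gives $|F_\vartheta|\le C\sqrt{\gamma(1+\xi)}\,\ell$ outside a set of volume $n^{-\xi}/3$.

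Apply this to $\theta_i=(1+i\omega)\theta$ for $i=0,1,2$, where $\omega$ is small in terms of $\eta$, and $\gamma$ is much smaller still. Under the $\theta_1$-tilt of $f$, Chernoff's bound with $\theta_0$ and $\theta_2$ shows that $|x-y|^2\in[r^2-C\omega\theta d,\,r^2]$ with probability at least $1/2$. Undoing the tilt gives $p\,(f*K)(y)\ge\Gamma e^{-C\omega\ell}\ge pn^{-\eta}$.
\end{proof}

We will use the following interpolation without comment. A function with $L^2$ norm at most $n^{-\xi}$ and $L^{2q}$ norm at most $n^2$ has $L^q$ norm at most $n^{-100}$, if $\xi$ is large in terms of $q$.

Put $\varphi=K*K-1$ and $\varphi^\circ=K*K^\circ-1$, and suppose $d\ge\ell^4$. Since $K\le e^\ell$, parts (a) and (d) give
\begin{equation}\label{eq:phi0}
\|\varphi^\circ\|_s^2\lesssim s\ell^2/d\quad(2\le s\le2\ell),\qquad\|\varphi-\varphi^\circ\|_2\le n^{-\xi}.
\end{equation}
H\"older's inequality with $s=2\ell$ then gives, for every fixed $q$,
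\begin{equation}\label{eq:phi}
\int K\varphi^2+\|\varphi\|_q^2\le C_q\,\ell^3/d+n^{-30}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:pred}: The prediction test is powerful}\label{sec:pred}
\paragraph{Rounding the positions.}
We claim that some map $\phi$ on $\mathbb T^d$, with at most $e^{C(d+\ell)}$ values, satisfies
\begin{equation}\label{eq:round}
I(A_{12};\phi(X_1),\phi(X_2))\ge cp\ell .
\end{equation}
It suffices to show that conditioning on $A_{12}=1$ changes the law of $(\phi(X_1),\phi(X_2))$ by at least $c\ell$ in relative entropy.

If $d\ge C_0\ell$, let $\phi$ record which half of the circle contains each coordinate. Let $Y$ be uniform on $\D$, viewed inside $[-1/2,1/2]^d$. Given $A_{12}=1$, the first bits agree with probability $1-2\E|Y_1|$. The density of $|Y_1|$ is decreasing and $t-t^2$ increases on $[0,1/2]$. Hence $1/4-\E|Y_1|\ge1/12-\E Y_1^2\gtrsim\sqrt{\ell/d}$, by Lemma~\ref{lem:kernel}(a). Pinsker's inequality and superadditivity over the coordinates prove the claim.

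If $d<C_0\ell$, let $\phi$ record the cell of a cubic grid whose cells have diameter at most $\zeta r/2$, where $\zeta=\eps/(2C_0)$. Since $p\le(Cr/\sqrt d)^d$, at most $C^d/p$ cells are needed. The event that the two cell centers are within distance $(1+\zeta/2)r$ contains $\{A_{12}=1\}$. It has probability at most $(1+\zeta)^dp\le\sqrt p$. This again proves the claim.

\paragraph{Predicting an edge.}
Let $G'$ be the null graph on $T\cup\{u,w\}$. By \eqref{eq:round}, its entropy is at most $Cm(d+\ell)+\binom{m+2}2(H(A_{uw})-cp\ell)$. By the chain rule and symmetry, the entropy of $A_{uw}$ given all other pairs is at most $H(G')/\binom{m+2}2$. So for $C_2$ large, the other pairs carry information at least $cp\ell/2$ about $A_{uw}$.

Write $\pi=\pi(N(u)\cap T,N(w)\cap T)$. This information is at most $\E[\pi\log(\pi/p)]+2p$. Thus $\E[\log(\pi/p)\mid A_{uw}=1]\gtrsim\log(1/p)$. Since $\pi\le1$ and $\E\pi=p$, there is a constant $a>0$ with
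\[
\P_0(\pi\ge p^{1-a}\mid A_{uw}=1)\ge4a,\qquad\P_0(\pi\ge p^{1-a})\le p^a .
\]
Given the positions in $T$, let $y(x)=\{t\in T:x-X_t\in\D\}$ and $\mathcal C(x)=\{z:\pi(y(x),y(z))\ge p^{1-a}\}$. Call $x$ \emph{good} if
\[
|y(x)|\le2mp/a,\qquad\vol\mathcal C(x)\le p^{a/2},\qquad\vol(\mathcal C(x)\cap(x+\D))\ge2ap .
\]
By Markov's inequality, a uniform point is good with probability at least $a$. So with probability at least $a/2$ the good set has volume at least $a/2$. We then call the block \emph{trained}.

\paragraph{Type-1 error.}
Put $\mu=1+d/\ell$. Call $x$ \emph{covered} if $\vol((x'+\D)\setminus(x+\D))\le ap$ for some good $x'$. We claim that in a trained block the uncovered set has volume at most $e^{-c\mu}$. For bounded $\mu$ this holds because good points are covered.

For large $\mu$, Lemma~\ref{lem:kernel}(a) shows that $\partial\D$ has area $O(p\sqrt\ell)$. By symmetry, its unit normal at a uniform point has covariance $d^{-1}\mathrm{Id}$. Integrating along a segment gives $\vol(\D\setminus(z+\D))\lesssim p|z|\sqrt{\ell/d}$. Hence all points within distance $c\sqrt{d/\ell}$ of the good set are covered, and concentration proves the claim.

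Suppose that $X_v$ is covered, with witness $x'$, and take $y=y(x')$. The positions in $T'$ are independent of $X_v$ and of those in $T$. So $|F_y|$ is binomial with mean at most $m'p^{a/2}$, and $|N(v)\cap F_y|$ is binomial with mean at least $am'p$. The block certifies $v$ except with probability $2e^{-am'p/8}$. For $C_3$ large, a trained block therefore fails to certify $v$ with probability at most $e^{-c\mu}$.

Being trained is invariant under translations. Hence these failures are independent given the set of trained blocks. The number of blocks has order $\lambda/\mu\to\infty$, and with high probability a positive fraction of them is trained. On this event, each vertex is uncertified with conditional probability at most $e^{-c\lambda}$. By Markov's inequality, the type-1 error is at most $o(1)+ne^{-c\lambda}/k\to0$.

\paragraph{Type-2 error.}
If $v\in B$, then $N(v)$ is independent of the sets $F_y$ in the blocks that avoid $v$. A union bound over $y$ shows that a given block certifies $v$ with probability at most
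\[
(m+1)^{2mp/a}\bigl(4ep^{a/2}/a\bigr)^{am'p/2}\le n^{-3},
\]
for $C_3$ large. So with high probability no vertex of $B$ is certified.\qed

\subsection{Proof of Theorem~\ref{thm:tri}: The triangle tests are powerful}
Here $n^\eps\le d\le n^4$, so $\tau^2\asymp\ell^3/d$ and the right side of \eqref{eq:phi} is $O(\tau^2)$. Put $g=1_\D-p$. Then $g*g=p^2\varphi$ and $g^2\le1_\D+p^2$. Under either hypothesis, $\E\Delta_{uvw}^2\lesssim p^3$.

\paragraph{The global test.}
Triples that meet $B$ have mean zero, so the means of $\Delta$ under the two hypotheses differ by at least $ckn^2p^3\tau$. By translation invariance, triples sharing at most one vertex are independent. Triples sharing two vertices have covariance at most $p^4\int g^2\varphi^2\lesssim p^5\tau^2$, and covariance zero if either triple meets $B$. Thus $\operatorname{Var}\Delta\lesssim n^3p^3+n^4p^5\tau^2$.

Our assumptions give $k^2np^3\tau^2\to\infty$. Together with $d\ge np$, they also give $k^2p\ge1/(p\ell^3)\to\infty$. Chebyshev's inequality finishes the proof.

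\paragraph{The local test.}
Let $\mu=\binom{n-1}2p^3\tau$. For $v\in B$, the variable $\Delta_v$ has mean zero and variance $O(n^2p^3)=o(\mu^2)$. This bounds the type-2 error.

Under $\P_0$, given $X_v=0$, the variable $\Delta_v$ is a $U$-statistic with mean $\mu$ and kernel $u(y,z)=g(y)g(z)g(y-z)$. Put $u_1(y)=\int u(y,z)\,dz=p^2g(y)\varphi(y)$ and $u_2(y)=(\int u(y,z)^2dz)^{1/2}$. Apply Rosenthal's inequality to the linear part of the Hoeffding decomposition, and its analogue \cite{GLZ} to the degenerate part. For fixed $q\ge2$ this gives
\[
\|\Delta_v-\mu\|_q\le C_q\bigl(n^{3/2}\|u_1\|_2+n^{1+1/q}\|u_1\|_q+n\|u\|_2+n^{1/2+1/q}\|u_2\|_q+n^{2/q}\|u\|_q\bigr).
\]
By \eqref{eq:phi}, the five norms are at most constant multiples of $p^{5/2}\tau$, $p^2\tau$, $p^{3/2}$, $p$ and $1$. Take $q=8/\eps$. Since $n^2p^3\ge n^\eps d$ and $\lambda\ge\sqrt n$, we get $\|\Delta_v-\mu\|_q\lesssim n^{-\eps/4}\mu$. Hence $\P_0(\Delta_v<\mu/2)\lesssim n^{-2}$, and a union bound controls the type-1 error.\qed

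\subsection{Revealing positions}\label{sec:reveal}
In this subsection all vertices are geometric, and there are at most $20n$ of them. Fix $q\ge2$ and $0<\eta<\eps/100$, and put $\Lambda=n^\eta$. Assume
\begin{equation}\label{eq:ass}
\lambda\ge\ell,\qquad d\ge C_*\lambda\ell,
\end{equation}
where $C_*$ is large in terms of $\eps,q,\eta$. Other constants may depend on $\eps,q,\eta$, but not on $C_*$.

We treat the exponents $\varrho\in\{1,q\}$ together, and put $\iota=0$ if $\varrho=1$ and $\iota=1$ otherwise. The symbol $\err$ denotes any nonnegative variable with $\|\err\|_{2q}\le n^{-30}$. The symbol $\mathsf E$ denotes any nonnegative variable with $\P(\mathsf E>x)\le e^{-x}$ for all $x\ge0$. We write $\KL(X\mid\F)$ for the (random) relative entropy of the conditional law of $X$.

For a $\sigma$-field $\F$ put
\[
t(x,y\mid\F)=\P(A_{xy}=1\mid\F)/p,\qquad\kappa(x,y\mid\F)=p\,\Psi\bigl(t(x,y\mid\F)-1\bigr).
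\]
We call $\kappa$ the \emph{cost} of the pair. By convexity, enlarging $\F$ increases both the cost and $\KL(X\mid\F)$ in conditional mean.

We use three martingale facts. The first two are classical \cite{Bur,Gar}.
\begin{enumerate}
\item[(M1)] Adapted variables $Y_j\ge0$ satisfy $\|\sum Y_j\|_\varrho\lesssim\|\sum\E[Y_j\mid\F_{j-1}]\|_\varrho+\iota\|\max Y_j\|_\varrho$.
\item[(M2)] A nonnegative submartingale satisfies $\|\sum_{j\le s}\E[H_j-H_{j-1}\mid\F_{j-1}]\|_\varrho\le\varrho\|H_s\|_\varrho$.
\item[(M3)] Suppose that pairs are examined one at a time along a filtration, and let $\kappa_i$ be the cost of the $i$th pair just before it is examined. Let $Z$ be the product of the conditional likelihood ratios of the outcomes with respect to Bernoulli$(p)$. Then
\[
0\le\E\log Z\lesssim\E\sum\kappa_i,\qquad-\mathsf E\le\log Z\le C\sum\kappa_i+\ell\,\mathsf E .
\]
\end{enumerate}
To prove (M3), let $r_i\le n$ be the $i$th ratio. Its conditional relative entropy is at most $C\kappa_i$. For $0\le x\le n$, comparing second derivatives gives
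\[
x^{1+1/\ell}-1-(1+1/\ell)(x-1)\le(2e/\ell)(x\log x-x+1).
\]
So $r_i^{1/\ell}$ has conditional mean at most $e^{C\kappa_i/\ell}$. Also $\E Z^{-1}\le1$. Markov's inequality gives both tail bounds.

Call $\F$ \emph{admissible} for $(x,y)$ if $X_y$ is $\F$-measurable and
\[
\F\subseteq\mathcal O:=\sigma(X_w:w\ne x;\ A_{xw}:w\ne y).
\]

\begin{lemma}\label{lem:compare}
Let $\F$ be admissible for $(x,y)$, and write $t,\kappa$ for the quantities above.
\begin{enumerate}
\item[(a)] We have $\kappa\le p\Lambda+\err$, $\P(t\notin[1/\Lambda,\Lambda])\le n^{-29}$ and $\|\KL(X_x\mid\mathcal O)\|_q\lesssim\lambda\ell$. If $d\ge n^\eps\lambda$, then $\P(|t-1|>n^{-\eps/3})\le n^{-q\eps/4}$.
\item[(b)] Let $\F_0\subseteq\F$, and suppose that $X_y$ is independent of $(X_x,\F_0)$. Let $\nu,\nu'$ be the laws of $X_x$ given $\F_0$ and $\F$. Then
\[
\kappa\le2p\,\Psi(\nu*K(X_y)-1)+p\Lambda\TV(\nu,\nu')^2+\err .
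\]
Moreover $\Psi(\nu*K(X_y)-1)\le Y+\err$, where $\E[Y^q\mid\F_0]^{1/q}\le\Lambda\KL(\nu)/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:smooth} with $\eta/8$ in place of $\eta$, and with both its exponent and $\xi$ very large.

Given $\mathcal O$, the point $X_x$ is uniform on a cell that is independent of $X_y$. Let $f$ be its density. The volume of the cell is the conditional probability of the observed edges at $x$, given the other positions. By the lower bound in (M3),
\[
\log\|f\|_\infty\le\mathsf E+\ell\deg(x)+C\lambda .
\]
This gives the bound on $\KL(X_x\mid\mathcal O)$. By \eqref{eq:ass}, it also gives $f\le e^{\gamma d}$ except with probability $n^{-\xi}$.

Let $g$ be $K^\circ$ truncated to $[-\Lambda^{1/4},\Lambda^{1/4}]$. By Lemma~\ref{lem:smooth}(c), $\|K^\circ-g\|_2\le n^{-\xi}$. By part (d), the conditional means of $K$, $K^\circ$ and $g$ at $X_x-X_y$ given $\mathcal O$ differ by at most $n^{-90}$ in $L^{4q}$. By Jensen's inequality, the same holds given any smaller $\sigma$-field. The upper bounds on $t$ and $\kappa$ follow.

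The lower bound on $t=\E[f*K(X_y)\mid\F]$ follows from the second claim of Lemma~\ref{lem:smooth}(d) and Markov's inequality. Part (c) gives $\|t-1\|_{2q}^2\lesssim\Lambda\lambda\ell/d+n^{-60}$, which proves the last claim in (a).

For (b), apply the same approximation to $\F$ and to $\sigma(\F_0,X_y)$. Up to negligible errors, $t-\nu*K(X_y)$ equals $\int g(\cdot-X_y)\,d(\nu'-\nu)$. This has modulus at most $2\Lambda^{1/4}\TV(\nu,\nu')$. Finally take $Y=2(\nu*K^\circ(X_y)-1)^2$ and use Lemma~\ref{lem:smooth}(c).
\end{proof}

Let $R$ and $S$ be disjoint vertex sets with $|R|=4n$ and $|S|=s$. Let $\G(s)$ be generated by the graph on $R\cup S$ and the positions in $S$. Put
\[
U(s)=\Bigl\|\frac1{4n}\sum_{w\in R}\KL(X_w\mid\G(s))\Bigr\|_\varrho .
\]
Deleting vertices from $R$ or from $S$ can only decrease the norm of this sum.

\begin{proposition}\label{prop:U}
For $\lambda\Lambda^2\le s\le4n$ we have $U(s)\lesssim sp\ell+\iota\lambda\Lambda/s$.
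\end{proposition}

\begin{proof}
Lemma~\ref{lem:compare}(a) gives $U(s)\lesssim\lambda\ell$, which settles the case $s>2n$. Let $s\le2n$. Label $s$ vertices of $R$ by $1,\dots,s$, and let $R'$ be the rest. Superadditivity of $\KL$, averaged over the choice of these vertices, gives
\[
sU(s)\le\|\KL(X_1,\dots,X_s\mid\G(s))\|_\varrho .
\]

Let $\F_j$ be generated by the graph on $R'\cup S\cup[j]$ and the positions in $S\cup[j]$. Pass from $\F_{j-1}$ to $\F_j$ by revealing $X_j$ and then examining the new pairs one at a time. Let $Z$ be the resulting ratio in (M3). Let $Z'$ be the ratio for the same pairs given only $\F_0$. By Bayes' rule,
\[
\KL(X_1,\dots,X_s\mid\G(s))=\E[\log Z\mid\G(s)]-\log Z' .
\]
So by (M3), $sU(s)$ is at most a constant times the norm of the total cost, plus $C\iota\ell$.

A pair within $S\cup[s]$ costs at most $C\ell$ if it is an edge, and at most $p$ otherwise. By (M1) and the binomial tail of the degrees, these pairs contribute $O(s^2p\ell+\iota\lambda\ell)$.

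Let $Y_j$ be the total cost of the pairs $(w,j)$ with $w\in R'$, and put $H_j=\sum_{w\in R'}\KL(X_w\mid\F_j)$. This is a submartingale with $\|H_s\|_\varrho\le4nU(2s)$. When $(w,j)$ is examined, the current $\sigma$-field is admissible for $(w,j)$ and lies between $\F_{j-1}$ and $\F_j$. Also $X_j$ is independent of $(X_w,\F_{j-1})$.

Apply Lemma~\ref{lem:compare}(b) with $\F_{j-1}$ as the smaller $\sigma$-field. Bound its first term by Lemma~\ref{lem:smooth}(b), and its second by Pinsker's inequality. This gives
\[
\E[Y_j\mid\F_{j-1}]\le C\frac{p\ell}dH_{j-1}+p\Lambda\,\E[H_j-H_{j-1}\mid\F_{j-1}]+4n\err .
\]
By Lemma~\ref{lem:compare}(a), $\|\max_jY_j\|_\varrho\lesssim\lambda\Lambda$. Now (M1) and (M2) yield
\[
U(s)\le C\Bigl(sp\ell+\frac{\iota\lambda\Lambda}s\Bigr)+C\Bigl(\frac{\lambda\ell}d+\frac{\lambda\Lambda}s\Bigr)U(2s).
\]
For $C_*$ large, the coefficient of $U(2s)$ is at most $1/4$. Iterate until the number of revealed positions exceeds $2n$.
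\end{proof}

Now add a vertex $v$, and examine its pairs with only half of $R=[4n]$. Put
\[
V(s)=\sum_{i=1}^{2n}\kappa\bigl(i,v\mid\G(s),X_v,A_{v1},\dots,A_{v,i-1}\bigr),\qquad b(s)=\|V(s)\|_\varrho .
\]

\begin{proposition}\label{prop:b}
For $\lambda\Lambda^2\le s\lesssim n^{1-\eps/2}$,
\begin{equation}\label{eq:b}
b(s)\lesssim\Lambda\ell\,\lambda ps/d+\iota\Lambda^2\ell\,\lambda/s+n^{-19}.
\end{equation}
If $d\ge n^\eps\lambda$ and $G'$ is the graph on $2n$ vertices, then
\begin{equation}\label{eq:pair}
\E\bigl(\E[\varphi(X_1-X_2)\mid G']\bigr)^2\lesssim p\ell^3/d+n^{-15}.
\end{equation}
\end{proposition}

\begin{proof}
By symmetry we may examine the vertices of $R$ in uniformly random order. By (M1), we may then replace the $i$th cost by its average $\bar\kappa_i$ over all unexamined vertices. Thus
\[
b(s)\lesssim n\max_i\|\bar\kappa_i\|_\varrho+\iota p\Lambda .
\]

Fix $i$ and the first $i-1$ vertices. Let $W$ consist of $X_v$ and the $i-1$ examined indicators. Choose distinct unexamined vertices $w_1,\dots,w_s$ uniformly at random. Let $\G_j$ be $\G(s)$ enlarged by the positions of $w_1,\dots,w_j$. By convexity, $\bar\kappa_i$ is at most the conditional mean, given $\G(s)$ and $W$, of
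\[
\frac1s\sum_{j=1}^s\kappa(w_j,v\mid\G_{j-1},W).
\]
For each fixed choice of the $w_j$, Lemma~\ref{lem:compare}(b) applies with $x=w_j$, $y=v$ and $\F_0=\G_{j-1}$. Denote its two laws by $\nu_j$ and $\nu'_j$.

For its first term, average over the at least $n$ possible values of $w_j$. Minkowski's inequality, applied conditionally on $\G_{j-1}$, bounds the norm of this average by $Cp\Lambda U(2s)/d+n^{-29}$.

For its second term, fix $w_1,\dots,w_s$. Let $Z_j$ be the likelihood ratio of the examined indicators given $\G_j$ and $X_v$. As $X_v$ is independent of $\G_s$, Bayes' rule gives $Z_j/Z_{j-1}=(d\nu'_j/d\nu_j)(X_{w_j})$. Hence
\[
\E\bigl[(Z_j/Z_{j-1})^{-1/2}\bigm|\G_{j-1},W\bigr]=\int\sqrt{d\nu_j\,d\nu_j'}\le\exp\bigl(-\tfrac12\TV(\nu_j,\nu'_j)^2\bigr).
\]
It follows that $\sum_j\TV(\nu_j,\nu'_j)^2\le\log(Z_s/Z_0)+2\mathsf E$. By Pinsker's inequality, the bound holds in mean without the term $2\mathsf E$.

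We can enlarge $\G_s$ to a copy of $\G(2s)$ by adding vertices. If $Z^+$ is the corresponding ratio, then $\E[Z_s/Z^+]\le1$. Applying (M3) to $Z^+$ and to $Z_0$ gives
\begin{equation}\label{eq:tv}
\Bigl\|\sum_j\TV(\nu_j,\nu'_j)^2\Bigr\|_\varrho\lesssim b(2s)+\iota\ell .
\end{equation}
Altogether,
\[
b(s)\lesssim\frac{\lambda\Lambda}dU(2s)+\frac{\lambda\Lambda}s\bigl(b(2s)+\iota\ell\bigr)+n^{-20}.
\]
Here $\lambda\Lambda/s\le1/\Lambda$, and $b\lesssim\lambda\Lambda$ always holds by Lemma~\ref{lem:compare}(a). Iterating $\lceil25/\eta\rceil$ times and using Proposition~\ref{prop:U} proves \eqref{eq:b}.

For \eqref{eq:pair}, take $\varrho=1$, $i=2n$ and $s=\lceil\lambda\Lambda^2\rceil$. Let $\F$ be generated by all indicators of $G'$ except $A_{12}$, and write $\varphi_{12}=\varphi(X_1-X_2)$. Identify vertices $1,2$ with $v,w_j$, and the other vertices of $G'$ with examined vertices. Then $\F\subseteq\sigma(\G_{j-1},W)$.

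By \eqref{eq:phi0}, $\varphi$ is within $n^{-30}$ in $L^2$ of a function bounded by $\sqrt{\Lambda/d}$. Therefore
\[
\E(\E[\varphi_{12}\mid\F])^2\lesssim\E\|\nu_j*\varphi\|_2^2+\frac\Lambda d\E\TV(\nu_j,\nu_j')^2+n^{-30}.
\]
We have $\nu_j*\varphi=(\nu_j*K-1)*K$. By Lemma~\ref{lem:kernel}(b) and the proof of Lemma~\ref{lem:compare}(b), the first term is $O(\ell\Lambda U(2s)/d^2+n^{-30})$. Average over $j$ and use \eqref{eq:tv} and \eqref{eq:b}. The result is $O(\ell^2\Lambda^3\lambda p/d^2+n^{-19})=O(p/d+n^{-19})$.

It remains to add $A_{12}$. The event $A_{12}=1$ contributes at most $\E[A_{12}\varphi_{12}^2]=p\int K\varphi^2$ to the left side of \eqref{eq:pair}. On the event $A_{12}=0$,
\[
\E[\varphi_{12}\mid G']=\frac{\E[\varphi_{12}\mid\F]-\E[A_{12}\varphi_{12}\mid\F]}{\P(A_{12}=0\mid\F)} .
\]
The denominator is at least $1/2$ except with probability $n^{-29}$, by Lemma~\ref{lem:compare}(a) applied to $\sigma(\F,X_2)$ and Markov's inequality, or directly from its bound on $t$. Also $|\varphi|\le n$. Jensen's inequality and \eqref{eq:phi} finish the proof.
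\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}: No test is powerful}\label{sec:lower}
We first treat one botnet vertex in a known location. Consider at most $2n$ geometric vertices and one further vertex $v$. Let $P$ be the law of the graph when $v$ is geometric, and $P'$ its law when $v$ is a botnet vertex.

\begin{proposition}\label{prop:one}
Fix $\eta_0\in(0,1)$. Assume $d\ge n^{2+\eps}p^3$ and \eqref{eq:ass}, with $C_*$ large in terms of $\eps$ and $\eta_0$. Then
\begin{equation}\label{eq:KL}
\KL(P\,\|\,P')\le n^{\eta_0}n^2p^3/d+n^{-18}.
\end{equation}
Moreover, with $\omega=n^{\eta_0}$, every event $E$ satisfies
\begin{equation}\label{eq:dom}
P(E)\le\omega P'(E)+n^{-12},\qquad P'(E)\le\omega P(E)+n^{-12}.
\end{equation}
If $d\ge n^\eps\lambda$, then \eqref{eq:dom} holds with $\omega=2$.
\end{proposition}

\begin{proof}
It suffices to prove both statements when $\G(s)$ and $X_v$ are also observed. Under $P'$ we take $X_v$ to be an independent uniform point. Let $q=240/\eps$, $\alpha=1+15/\eta_0$ and $\eta=\eps/(200\alpha)$. Then \eqref{eq:KL} follows from (M3) and \eqref{eq:b}, with $\varrho=1$ and $s=\lceil\lambda\Lambda^2\rceil$.

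Next take $\varrho=q$ and $s=\lceil\lambda n^{\eps/2}\rceil$. Then \eqref{eq:b} gives $b(s)\le n^{-\eps/3}$, so $P(V(s)>n^{-\eps/4})\le n^{-20}$. Let $t_i,\kappa_i$ belong to the $i$th term of $V(s)$. Stop just before examining the first pair $i$ for which
\[
\kappa_1+\dots+\kappa_i>n^{-\eps/4}\qquad\text{or}\qquad t_i\notin[1/\Lambda,\Lambda].
\]
Let $\widetilde P$ follow $P$ until this time and draw the remaining indicators independently from Bernoulli$(p)$. By Lemma~\ref{lem:compare}(a), $\TV(P,\widetilde P)\le n^{-19}$.

Before stopping, the $i$th likelihood ratio $r_i$ equals $t_i$ or $(1-pt_i)/(1-p)$. Under $P'$, Taylor's formula bounds the conditional means of $r_i^\alpha$ and $r_i^{-\alpha}$ by $1+C\Lambda^\alpha\kappa_i$. Hence $\widetilde Z=d\widetilde P/dP'$ satisfies $\E'\widetilde Z^{\pm\alpha}\le2$. So $\widetilde P(\widetilde Z>\omega)$ and $P'(\widetilde Z<1/\omega)$ are at most $2\omega^{1-\alpha}=2n^{-15}$. This proves \eqref{eq:dom}.

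If $d\ge n^\eps\lambda$, stop also when $|t_i-1|>n^{-\eps/3}$. The conditional means of $r_i^{\pm\ell^2}$ are then at most $1+C\ell^4\kappa_i$, and the same argument works with $\omega=2$.
\end{proof}

Let $H^2=\int(\sqrt{dP}-\sqrt{dP'})^2$, with exactly $2n$ geometric vertices besides $v$.

\begin{lemma}\label{lem:avg}
If \eqref{eq:dom} holds for some $\omega\ge1$, then every test satisfies $R(\psi)\ge1-CkH\sqrt{\omega/n}$.
\end{lemma}

\begin{proof}
Let $\phi\in[0,1]$ be the average of $\psi$ over all relabelings of the graph. Let $e_j$ be its mean when the botnet has size $j$. Then $R(\psi)\ge1-(e_k-e_0)$.

Fix $j<k$ and put $m=n-j$. Take a botnet $B$ of size $j$, a set $W$ of $2(m-1)$ geometric vertices, another geometric vertex $v'$, and $v$. Let $D$ be the average of
\[
\phi(G[B\cup T\cup\{v\}])-\phi(G[B\cup T\cup\{v'\}])
\]
over all $T\subseteq W$ with $|T|=m-1$. Write $\E$ and $\E'$ according as $v$ is geometric or a botnet vertex. Then $\E D=0$ and $\E'D=e_{j+1}-e_j$.

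Under $\E$, condition on $G[B]$. Then $\phi$ is a symmetric function of $m$ independent, identically distributed variables, each consisting of a position and its edges to $B$. Let $\sigma_i^2$ be the variance of its Hoeffding kernel of order $i$, so that $\sum_{i\ge1}\binom mi\sigma_i^2\le1$. A given $i$-subset of $W$ lies in $T$ with probability $\pi_i=\binom{m-1}i/\binom{2m-2}i\le2^{-i}$. By orthogonality,
\[
\E[D^2\mid G[B]]=2\sum_{i=0}^{m-1}\binom{2m-2}i\pi_i^2\sigma_{i+1}^2\le\frac2m\sum_{i=0}^{m-1}\frac{i+1}{2^i}\binom m{i+1}\sigma_{i+1}^2\le\frac2m .
\]

The pairs that meet $B$ are independent of the others and have the same law in both cases. So \eqref{eq:dom} gives $\E'D^2\lesssim\omega/m$. By Cauchy--Schwarz,
\[
|e_{j+1}-e_j|\le H\bigl(2\E D^2+2\E'D^2\bigr)^{1/2}\lesssim H\sqrt{\omega/(n-j)} .
\]
Summing over $j<k$ proves the lemma.
\end{proof}

\paragraph{Case (a).}
Apply Proposition~\ref{prop:one} with $n'=\max\{n,\lceil2\ell/p\rceil\}\le3n\ell$ in place of $n$, with $\eps/2$ in place of $\eps$, and with $\eta_0=\eps/4$. Its hypotheses hold if $C$ is large. Since $H^2\le\KL(P\,\|\,P')$,
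\[
k^2H^2\omega/n\le n^{2\eps/3}\,k^2np^3/d+n^{-15}\to0 .
\]
Lemma~\ref{lem:avg} completes this case.

\paragraph{Case (b).}
Apply Propositions~\ref{prop:b} and~\ref{prop:one} with $n'=\lceil n^{1+\eps/10}\rceil$ and $\eps/2$ in place of $n$ and $\eps$, and with $\eta_0=\eps/20$. Their hypotheses hold, and we may take $\omega=2$. We sharpen the bound on $H$ by subsampling.

Let $G'$ be the graph on the $2n'$ geometric vertices. Let $Z=dP/dP'$ at this larger size, and put $Z^*=\min(Z,2)$. By \eqref{eq:dom}, $\E'(Z-Z^*)\le n^{-12}$. Also $\E'(Z^*-1)^2\lesssim\KL(P\,\|\,P')$. Given $G'$, expand $Z-1$ and $Z^*-1$ in the orthonormal basis
\[
\prod_{w\in I}\frac{A_{vw}-p}{\sqrt{p(1-p)}},
\]
with coefficients $z_I$ and $z^*_I$.

Keep only $G'$ and the pairs between $v$ and a random set $T$ of $2n$ vertices. This replaces $Z$ by its conditional mean under $P'$, which retains exactly the terms with $I\subseteq T$. As $\P(I\subseteq T)\le(n/n')^{|I|}$, we obtain
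\[
H^2\le2\sum_I(n/n')^{|I|}\,\E(z_I^*)^2+2n^{-12}.
\]
By \eqref{eq:KL}, the sets with $|I|\ge3$ contribute at most a constant times
\[
(n/n')^3(n')^{2+\eta_0}p^3/d+n^{-18}\le n^2p^3/d+n^{-18}.
\]
For $|I|\le2$ we have $\E(z_I-z^*_I)^2\lesssim n^{-12}/p^2\le n^{-10}$, and these sets have total weight $O(n^2)$. Translation invariance gives $z_I=0$ for $|I|\le1$, while
\[
z_{\{1,2\}}=\frac p{1-p}\,\E[\varphi(X_1-X_2)\mid G'] .
\]
Hence \eqref{eq:pair} yields $H^2\lesssim n^2p^3\ell^3/d+n^{-8}$. Therefore $k^2H^2/n\lesssim k^2np^3\ell^3/d+n^{-7}\to0$, and Lemma~\ref{lem:avg} completes the proof.\qed

\end{document}
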